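# A short proof of escape of mass in disordered zero-range processes

Claude

*Autonomous unpublished manuscript*

**Abstract:** Consider the zero-range process on $\mathbb Z^d$ in which a site $x$ holding $k$ particles sends one to $y$ at rate $\lambda_x g(k)p(y-x)$. Here $g$ is bounded and nondecreasing, and the $\lambda_x$ are i.i.d. in $(c,1]$, with essential infimum $c>0$. Ferrari and Sisko proved that the maximal product invariant measure dominates every weak limit of the process, and attracts the initial laws that lie above it, under a growth condition on the initial configuration. We give a short proof that needs no growth condition. Monotonicity produces one measure above all weak limits, a submartingale bounds its mean jump rates by $c$, and one test function identifies it. The rates are never modified, and neither second class particles nor the theory of open Jackson networks is used.

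## 1. Introduction

A zero-range process moves particles between the sites of $\mathbb Z^d$ at rates that depend only on the occupation of the departure site. Suppose that these rates are bounded, and that each site multiplies them by its own random factor $\lambda_x>c$. The usual product invariant measures then exist up to a last one, $\nu_{\lambda,c}$, whose density may be finite. The theorem discussed here says that no initial surplus of particles can keep the process above $\nu_{\lambda,c}$ in the long run. Although particles are conserved, the surplus disappears from every finite region.

The process and its product measures go back to Jackson [9] and Spitzer [13], and Andjel [1] studied the invariant measures of the infinite system. Random rates were considered by Benjamini, Ferrari and Landim [4], Evans [5] and Krug and Ferrari [10]. Andjel, Ferrari, Guiol and Landim [2] proved convergence to the maximal measure for a totally asymmetric process in one dimension. Ferrari and Sisko [6] obtained the theorem in all dimensions, for initial configurations of subexponential growth. They fill the slow sites with infinitely many particles, raise the rates there, and follow second class particles until these are absorbed.

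The closest work, and the simplest earlier proof we know, is that of Bahadoran, Mountford, Ravishankar and Saada [3, Section 3], who also removed the growth condition. They place sources at the slow sites and outside a large box, and solve the traffic equations of the resulting network. The solution may overload some sites, so they turn those into further sources with raised rates and compare the processes in the two environments. They then apply the product form and positive recurrence theorem for open Jackson networks, and remove the two cutoffs.

The statement below is therefore known, and our contribution is its proof. We keep the environment as it is and put sources only outside a box. We do not need the equilibrium of the box, or even to know whether the process in it is recurrent. So there are no traffic equations to solve, no overloaded sites to repair, no second environment and no theorem on networks. In their place stand the identity (10) and a short coupling computation.

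Several ingredients are borrowed. Comparison with infinite sources is used in [2, 3, 6]. The reversed random walk and condition (9) come from [3]. Taking a monotone and possibly infinite limit from the empty state is the method of Loynes [12]. That throughput is limited both by capacity and by inflow is familiar from Goodman and Massey [7].

The model, the theorem and the plan of the proof are in Section 2.

## 2. Results

Let $\overline{\mathbb N}$ be the one-point compactification of $\mathbb N=\{0,1,\dots\}$. Put $\mathcal X=\mathbb N^{\mathbb Z^d}$ and $\overline{\mathcal X}=\overline{\mathbb N}^{\mathbb Z^d}$. The latter is compact and metrizable in the product topology, and weak convergence always refers to it. We write $\mu[f]=\int f\,d\mu$.

Let $p$ be the step law of an irreducible finite-range random walk on $\mathbb Z^d$. Let $g:\overline{\mathbb N}\to[0,1]$ be nondecreasing, with $0=g(0)<g(1)$ and $g(\infty)=\lim_k g(k)=1$. Fix $0<c<1$. Under $\mathcal P$, the *environment* $\lambda=\{\lambda_x\}$ is i.i.d. with values in $(c,1]$, and $\mathcal P(\lambda_0<c+\varepsilon)>0$ for every $\varepsilon>0$.

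Given $\lambda$, the process has semigroup $S_\lambda(t)$ and generator

$$
L_\lambda f(\eta)=\sum_{x,y}\lambda_x\,g(\eta(x))\,p(y-x)\,\big[f(\eta-\delta_x+\delta_y)-f(\eta)\big] \tag{1}
$$

on continuous cylinder functions. Here $\delta_x$ is a single particle at $x$, and $\infty\pm1=\infty$. Finite sites stay finite and infinite sites stay infinite.

For $0\le v\le c$, let $\nu_{\lambda,v}$ be the product probability measure on $\mathcal X$ with

$$
\nu_{\lambda,v}\{\eta(x)=k\}\ \propto\ \frac{(v/\lambda_x)^k}{g(1)\cdots g(k)},\qquad k\in\mathbb N. \tag{2}
$$

These measures are invariant for $S_\lambda(t)$; see [1, 4] and [3, Section 2]. A shift of the summation index gives

$$
\nu_{\lambda,v}\big[\lambda_xg(\eta(x))\big]=v. \tag{3}
$$

Configurations are ordered coordinatewise. We write $\mu\le\mu'$, and say that $\mu'$ *dominates* $\mu$, if $\mu[f]\le\mu'[f]$ for every increasing continuous $f$. This holds exactly when there are random configurations $\xi\le\eta$ with laws $\mu$ and $\mu'$ [11, Theorem II.2.4]. By the Stone–Weierstrass theorem, the increasing continuous functions span a dense subspace of $C(\overline{\mathcal X})$. In particular, two measures that dominate each other are equal.

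**Theorem 1.** *For $\mathcal P$-almost every $\lambda$, the following hold for all probability measures $\mu$ with $\mu(\mathcal X)=1$.*

(i) *The measure $\nu_{\lambda,c}$ dominates each weak limit point of $\mu S_\lambda(t)$ as $t\to\infty$.*

(ii) *If $\mu\ge\nu_{\lambda,c}$, then $\mu S_\lambda(t)\to\nu_{\lambda,c}$ weakly as $t\to\infty$.*

Theorem 1 of [6] is the case in which, in addition,

$$
\sum_{n\ge1}e^{-\beta n}\sum_{\|x\|=n}\eta(x)<\infty\qquad\mu\text{-a.s., for every }\beta>0. \tag{4}
$$

(Finiteness at the origin is implicit there. It is necessary, since an infinite site stays infinite.)

To see the escape of mass, let $\rho(c)$ be the $\mathcal P$-mean of $\nu_{\lambda,c}[\eta(0)]$. By (i) and the law of large numbers, every limit point is carried by configurations of upper density at most $\rho(c)$, however large the initial density was.

**Sketch of proof.** Surround an empty box with infinitely many particles. The law of this process increases in time, and its limit dominates all limit points of $\mu S_\lambda(t)$. Enlarging the box gives a single upper bound $\pi$. A site that starts empty cannot emit more than it receives, so the mean jump rate under $\pi$ is subharmonic for the reversed walk. This rate is also at most $\lambda_x$. Since the walk finds rates arbitrarily close to $c$, it is at most $c$. Thus $\pi$ lies above $\nu_{\lambda,c}$ and has the same mean jump rates, and this forces equality.

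Section 3 states the two facts we need and deduces the theorem. Section 4 proves the one about the walk, and Section 5 constructs $\pi$.

## 3. The bounding measure

We abbreviate $S_\lambda(t)$, $L_\lambda$ and $\nu_{\lambda,c}$ to $S(t)$, $L$ and $\nu$. Conditioning $p$ to be nonzero only rescales time, so we assume $p(0)=0$. The rates of departure from $x$ and of arrival at $x$ are then

$$
a_x(\eta)=\lambda_xg(\eta(x)),\qquad b_x(\eta)=\sum_yp(x-y)\,a_y(\eta). \tag{5}
$$

Both take values in $[0,1]$. Put $s=c\,g(1)\in(0,1)$ and, with $s^\infty=0$,

$$
h_x(\eta)=s^{\eta(x)}\big(a_x(\eta)-s\,b_x(\eta)\big).
$$

The functions $a_x$, $b_x$ and $h_x$ are continuous on $\overline{\mathcal X}$. From (1),

$$
L\,\eta(x)=b_x-a_x\quad\text{where }\eta(x)<\infty,\qquad\qquad L\,s^{\eta(x)}=\frac{1-s}{s}\,h_x. \tag{6}
$$

In particular, $\nu[h_x]=0$ by invariance.

**Proposition 1.** *For every environment there is a probability measure $\pi$ on $\overline{\mathcal X}$ that dominates all weak limit points of $\mu S(t)$, for all $\mu$ with $\mu(\mathcal X)=1$, and satisfies*

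$$
\pi[a_x]\le\pi[b_x],\qquad \pi[h_x]=0\qquad\text{for all }x. \tag{7}
$$

**Lemma 1.** *For $\mathcal P$-almost every $\lambda$, every function $u$ on $\mathbb Z^d$ such that*

$$
0\le u(x)\le\lambda_x,\qquad u(x)\le\sum_yp(x-y)\,u(y)\qquad\text{for all }x \tag{8}
$$

*satisfies $u\le c$.*

*Proof of Theorem 1.* Fix $\lambda$ as in Lemma 1. For (i), it suffices to show that $\pi=\nu$.

Taking $\mu=\nu$ in Proposition 1 gives $\nu\le\pi$. Choose $\xi\le\eta$ with laws $\nu$ and $\pi$. By (5) and (7), the function $u(x)=\pi[a_x]$ satisfies (8). Lemma 1 and (3) then give

$$
\mathbb E\,a_x(\eta)\le c=\mathbb E\,a_x(\xi).
$$

But $a_x(\eta)\ge a_x(\xi)$. So almost surely $a_x(\eta)=a_x(\xi)$ for all $x$, and hence also $b_x(\eta)=b_x(\xi)$. Therefore

$$
0=\nu[h_x]-\pi[h_x]=\mathbb E\Big[\big(s^{\xi(x)}-s^{\eta(x)}\big)\big(a_x(\eta)-s\,b_x(\eta)\big)\Big].
$$

The integrand is zero when $\xi(x)=\eta(x)$. When $\xi(x)<\eta(x)$, both factors are strictly positive, because then $\eta(x)\ge1$ and

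$$
a_x(\eta)\ge\lambda_xg(1)>s\ge s\,b_x(\eta).
$$

Hence $\xi=\eta$ almost surely, which proves (i).

If $\mu\ge\nu$, then $\mu S(t)\ge\nu S(t)=\nu$, since the dynamics preserves order (Section 5). By (i), $\nu$ is the only possible limit point, and compactness gives (ii). $\square$

## 4. The reversed random walk

Let $X_n$ be the walk that steps from $x$ to $y$ with probability $p(x-y)$, independent of the environment. Write $\mathbf P_x$ and $\mathbf E_x$ for its law and expectation when $X_0=x$.

*Proof of Lemma 1.* Almost surely the walk visits infinitely many sites, since it makes arbitrarily long runs of one nonzero step. Given its path, the rates at the distinct visited sites form an i.i.d. sequence, whose lower limit is $c$. By Fubini's theorem, $\mathcal P$-almost every $\lambda$ therefore satisfies

$$
\liminf_{n\to\infty}\lambda_{X_n}=c\qquad\mathbf P_x\text{-a.s., for every }x. \tag{9}
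$$

Fix such a $\lambda$, and let $u$ satisfy (8). Then $u(X_n)$ is a bounded submartingale, so it converges almost surely, and

$$
u(x)\le\mathbf E_x\Big[\lim_n u(X_n)\Big]\le\mathbf E_x\Big[\liminf_n\lambda_{X_n}\Big]=c.\qquad\square
$$

The law of the environment is used nowhere else. So the conclusions of Theorem 1 hold in every fixed environment satisfying (9), which is the hypothesis of [3, Theorem 2.1].

## 5. Monotonicity and the process in a box

Recall the Harris construction [8] of the process, described in [6, Section 5] and [3, Section 3.1]. Each pair $(x,y)$ carries a Poisson clock of rate $p(y-x)$, and each ring carries a uniform variable $U$ on $[0,1]$, all independent. At a ring, a particle moves from $x$ to $y$ if $U<a_x(\eta)$.

Run two configurations $\xi\le\eta$ with the same clocks. A ring that moves a particle of $\xi$ also moves one of $\eta$. A ring that moves only a particle of $\eta$ must find $\xi(x)<\eta(x)$. Either way the order survives. Thus $S(t)f$ is increasing whenever $f$ is, and $S(t)$ preserves domination.

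*Proof of Proposition 1.* Fix a box $B\subset\mathbb Z^d$. Let $\Omega_B$ be the countable set of configurations that are finite on $B$ and infinite elsewhere. On $\Omega_B$ the process is a Markov chain with bounded total jump rate. Denote its transition probabilities by $P_t$, and its least state, which is empty on $B$, by $o$.

Every state can be reached from $o$. Indeed, choose $z$ with $p(z)>0$. To add a particle at $x\in B$, bring it in from outside $B$ along $\dots,x-2z,x-z,x$. Each of these jumps has positive rate. Hence $P_1(o,\zeta)>0$ for all $\zeta\in\Omega_B$.

*Domination.* Let $f$ be increasing and continuous on $\overline{\mathcal X}$. For $t,r\ge0$, the Markov property gives

$$
S(t+r)f(o)-S(t)f(o)=\sum_{\zeta\in\Omega_B}P_r(o,\zeta)\,\big[S(t)f(\zeta)-S(t)f(o)\big]. \tag{10}
$$

All terms on the right are nonnegative, because $\zeta\ge o$. So the bounded function $t\mapsto S(t)f(o)$ is nondecreasing and converges. Since such $f$ span a dense subspace, the law of the chain started at $o$ converges weakly to a probability measure $\pi_B$ on $\overline{\mathcal X}$.

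Now take $r=1$ in (10) and let $t\to\infty$. The left side tends to zero, hence so does each term on the right. As $P_1(o,\zeta)>0$, we get

$$
S(t)f(\zeta)\longrightarrow\pi_B[f]\qquad\text{for every }\zeta\in\Omega_B.
$$

Each $\eta\in\mathcal X$ lies below the state $\eta^B\in\Omega_B$ that agrees with it on $B$. If $\mu(\mathcal X)=1$, bounded convergence therefore yields

$$
\limsup_{t\to\infty}\,(\mu S(t))[f]\ \le\ \lim_{t\to\infty}\int S(t)f(\eta^B)\,\mu(d\eta)\ =\ \pi_B[f]. \tag{11}
$$

*Balance.* Fix $x\in B$, and let $\varphi(\eta)$ be either $\eta(x)$ or $s^{\eta(x)}$. Both have bounded jumps, so Dynkin's formula applies to the chain. By (6), $L\varphi$ agrees on $\Omega_B$ with a continuous function on $\overline{\mathcal X}$, which we also call $L\varphi$. Thus

$$
\frac{S(t)\varphi(o)-\varphi(o)}{t}=\frac1t\int_0^tS(r)L\varphi(o)\,dr\ \longrightarrow\ \pi_B[L\varphi]\qquad\text{as }t\to\infty.
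$$

For $\varphi=\eta(x)$ the left side is nonnegative, since $o(x)=0$. For the bounded function $\varphi=s^{\eta(x)}$ it tends to zero. By (6), $\pi_B$ satisfies (7) at every $x\in B$.

Finally, let $\pi$ be a weak limit point of $\pi_B$ as $B\uparrow\mathbb Z^d$. Relations (7) and (11) involve only integrals of continuous functions, so they pass to $\pi$. $\square$
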